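\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\Ent}{{\mathbf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title[Random partitions of a graph]
{The number of blocks in a random partition of a graph into independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for all large $n$, the conjecture that a uniform partition of an
$n$-vertex graph into independent sets has the fewest blocks on average when
the graph has no edges. An extension of Stam's algorithm reduces this to the
monotonicity in $q$ of the chance that a random $q$-coloring is proper. Dong
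proved that monotonicity for $q\ge n-1$. We prove it for
$q\ge(1-\log 2+o(1))\,n/\log n$ and show that the constant is best possible.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a graph on $[n]=\{1,\dots,n\}$ and let $\Pi(G)$ be the set of
partitions of $[n]$ in which no block contains an edge. For the path with edges
$12$ and $23$ these are $13|2$ and $1|2|3$. They are the proper colorings of
$G$ with the names of the colors forgotten. Put
\[
B(G)=|\Pi(G)|\qquad\text{and}\qquad
A(G)=\frac1{B(G)}\sum_{\lambda\in\Pi(G)}|\lambda|,
\]
where $|\lambda|$ is the number of blocks. For the edgeless graph $E_n$, the
count $B(E_n)$ is the Bell number $B_n$, and
$A(E_n)=B_{n+1}/B_n-1\sim n/\log n$. Hertz, M\'elot, Bonte and Devillez
\cite{HMBD} conjectured that every graph satisfies
\begin{equation}\label{eq:conj}
A(G)\ge A(E_n).
\end{equation}
They also conjectured two sharper bounds, in terms of the maximum degree and
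the chromatic number, and proved their conjectures for chordal graphs and for
maximum degree at most two. Induction on the edges does not work, because
deleting any edge of $K_{2,4}$ increases $A$. There is also very little room
for error, because adding one edge to $E_n$ changes $A$ by about $1/n$.

Our starting point is the method of Chern, Diaconis, Kane and Rhoades
\cite{CDKR}. They generate a uniform set partition by Stam's algorithm
\cite{stam}, which drops $n$ balls into a random number of boxes. They solve
their problem for a fixed number of boxes and then average. Stam's algorithm
extends to $\Pi(G)$, with proper colorings in place of allocations. If $P_G$ is
the chromatic polynomial, the problem for a fixed number $q$ of boxes becomes
\begin{equation}\label{eq:mono}
\frac{P_G(q+1)}{(q+1)^n}\ \ge\ \frac{P_G(q)}{q^n}.
\end{equation}
In words, one more color should make a random coloring more likely to be
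proper.

Inequality \eqref{eq:mono} has its own history. The case $q=n-1$ is the
``shameful conjecture'' of Bartels and Welsh \cite{BW}. Seymour \cite{seymour}
came very close to it, and Dong \cite{dong} proved \eqref{eq:mono} for all
$q\ge n-1$. McDiarmid observed that it fails for $G=K_{10,10}$ and $q=2$ (see
\cite{fadnavis}). Fadnavis \cite{fadnavis} proved it for claw-free graphs, and
for $q$ above a constant times $\Delta^{3/2}$, where $\Delta$ is the maximum
degree. As far as we know, Dong's range is the best available for general
graphs. Stam's algorithm needs $q$ near $n/\log n$, and the first theorem finds
the true range.

Throughout, $\sigma=1/(1-\log2)=3.2588\ldots$, and $F\cup E_j$ is the graph $F$
with $j$ isolated vertices added.

\begin{theorem}\label{thm:mono}
Fix $\epsilon>0$ and let $q$ be a sufficiently large integer.
\begin{enumerate}
\item[(a)] If $n\le(\sigma-\epsilon)q\log q$, every graph on $n$ vertices
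satisfies \eqref{eq:mono}.
\item[(b)] If $n\ge(\sigma+\epsilon)q\log q$, some graph on $n$ vertices
violates \eqref{eq:mono}.
\end{enumerate}
Hence the least $q_0(n)$ such that \eqref{eq:mono} holds for all graphs on $n$
vertices and all $q\ge q_0(n)$ satisfies
\[
q_0(n)\sim(1-\log 2)\,\frac n{\log n}.
\]
\end{theorem}

\begin{theorem}\label{thm:clique}
There is an $n_0$ such that every graph $G$ on $n\ge n_0$ vertices satisfies
\[
A(G)\ge \frac{B_{n+1}}{B_n}-1,
\]
with equality only for $E_n$. More generally, if $G$ contains $K_k$, then
$A(G)\ge A(K_k\cup E_{n-k})$, with equality only for $K_k\cup E_{n-k}$.
\end{theorem}

\begin{theorem}\label{thm:refined}
There is an $n_0$ such that the following holds. Let $G$ have $n\ge n_0$
vertices, maximum degree $\Delta$, chromatic number $\chi$ and clique number
$\omega$.
\begin{enumerate}
\item[(a)] $A(G)\ge A(K_{1,\Delta}\cup E_{n-\Delta-1})$.
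\item[(b)] If $\chi\le n/\log^3n$ or $\chi=\omega$, then
$A(G)\ge A(K_\chi\cup E_{n-\chi})$.
\end{enumerate}
In each part, equality holds only for the graph on the right.
\end{theorem}

Thus \eqref{eq:conj} and the maximum degree conjecture of \cite{HMBD} hold for
all large $n$. We have not computed $n_0$, and smaller graphs are not covered.
The chromatic number conjecture is Theorem \ref{thm:refined}(b) without its
hypothesis; we leave open the case $\chi>\max(\omega,n/\log^3n)$.

Section \ref{sec:stam} gives Stam's algorithm for graphs and explains where
$\sigma$ comes from. Theorem \ref{thm:mono} is proved in Section \ref{sec:mono}
by an entropy argument. Section \ref{sec:clique} averages over the number of
boxes to prove Theorem \ref{thm:clique}. The two refinements are proved in
Section \ref{sec:refined}.

\section*{Notation}
Logarithms are natural unless a base is shown. We write $\Ent$ for Shannon
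entropy, $h(y)=-y\log y-(1-y)\log(1-y)$, and $\E[X;\mathcal B]$ for
$\E[X\one_{\mathcal B}]$. When $P_G(q)>0$, put $R_q(G)=P_G(q+1)/P_G(q)$. All
$O$ and $o$ estimates are uniform in the graph. The function
\[
\gamma(x)=x\log(1+1/x)=\int_0^1\frac{dt}{1+t/x}
\]
increases from $\log 2$ to $1$ on $[1,\infty)$, and the integral shows that
\begin{equation}\label{eq:gamma}
\gamma(y)-\gamma(x)\le\frac12\Big(\frac1x-\frac1y\Big)\qquad(1\le x\le y).
\end{equation}

\section{Stam's algorithm for graphs and coloring heuristics}\label{sec:stam}
A partition $\lambda\in\Pi(G)$ comes from exactly $m(m-1)\cdots(m-|\lambda|+1)$
proper $m$-colorings. Therefore
\begin{equation}\label{eq:falling}
\frac{P_G(m)}{m!}=\sum_{\lambda\in\Pi(G),\ |\lambda|\le m}\frac1{(m-|\lambda|)!}.
\end{equation}
Summing over $m$ gives the known graph form of Dobinski's identity,
$eB(G)=\sum_m P_G(m)/m!$ (see \cite{KN}). So
\[
\mu_G(m)=\frac1{eB(G)}\,\frac{P_G(m)}{m!}
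\]
is a probability distribution on the positive integers.

\begin{center}
\underline{Stam's Algorithm for a Graph}
\end{center}
\begin{enumerate}
\item Sample $M$ with law $\mu_G$.
\item Sample a uniform proper $M$-coloring of $G$.
\item Return the partition $\lambda$ into nonempty color classes.
\end{enumerate}
The pair $(m,\lambda)$ has probability $1/(eB(G)(m-|\lambda|)!)$. Hence, as in
Stam's case $G=E_n$, the output is uniform on $\Pi(G)$, and $M-|\lambda|$ is
Poisson with mean one and independent of $\lambda$. In particular,
\begin{equation}\label{eq:stam}
A(G)=\E M-1,\qquad \mu_G(m)\le\frac1e,\qquad
\frac{\mu_G(m+1)}{\mu_G(m)}=\frac{R_m(G)}{m+1}.
\end{equation}
The next two paragraphs are motivation and are not used in the proofs.

\medskip
\noindent{\bf Heuristic I.} By \eqref{eq:stam}, $M$ settles where $R_m(G)$
drops to about $m$. For $E_n$ we have $R_m=(1+1/m)^n$, so this happens at
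$m\approx n/\log n$. Inequality \eqref{eq:mono} says that $R_m(G)\ge R_m(E_n)$,
which pushes $M$ upward. Its failure for much smaller $m$ should not matter,
since the algorithm almost never chooses such an $m$.

\medskip
\noindent{\bf Heuristic II.} Let $s=n/q$, so that $\log R_q(E_n)\approx s$. A
vertex with $L$ available colors contributes about $\gamma(L)/q$ to
$\log R_q(G)$. The worst case is $L=1$, where these contributions total only
$s\log2$. In that case a new color class can be made by splitting any of $q$
old ones, and this choice contributes a further $\log q$. The two sides balance
when $s\log2+\log q=s$, that is, when $s=\sigma\log q$.

\medskip
Here is a first use of the algorithm. Put $p(m)=P_G(m)/m^n$. Since $\mu_G$ is
proportional to $p\,\mu_{E_n}$,
\[
A(G)-A(E_n)=\frac{\operatorname{Cov}(M,p(M))}{\E\,p(M)},
\qquad\text{where $M$ has law $\mu_{E_n}$.}
\]
So \eqref{eq:conj} holds whenever \eqref{eq:mono} holds for all $q\ge1$. By
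Fadnavis's theorem, this proves \eqref{eq:conj} for claw-free graphs of every
order.

\section{Proof of Theorem \ref{thm:mono}}\label{sec:mono}
A coloring with one extra color consists of an independent set and a
$q$-coloring of the other vertices. We bound the resulting sum from below by the
entropy of a random independent set, obtained by thinning one class of a random
$q$-coloring. The one-vertex terms of this bound fall slightly short of
\eqref{eq:mono}. Two lemmas show that the dependence between vertices makes up
the difference.

For later use we allow lists. A \emph{list problem} is a graph with vertex set
$V$, together with a set of permitted colors in $[q]$ at each vertex. Let $N$ be
the number of proper colorings by permitted colors, and assume $N>0$. Let $N^+$
be the corresponding number when one new color is permitted everywhere. Put
\[
R=N^+/N,\qquad Z=\log R-|V|\log(1+1/q).
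\]
Let $f$ be uniform among the $N$ colorings. Let $\Lambda_v$ be the set of colors
permitted at $v$ that $f$ uses on no neighbor of $v$, and put
\[
L_v=|\Lambda_v|,\qquad \ell_v=\exp(\E\log L_v)\in[1,q].
\]
Write $C_c$ for the set of vertices of color $c$, and $C(v)=C_{f(v)}$.

\begin{proposition}\label{prop:main}
For each $\epsilon>0$ there is a $\delta>0$ such that the following holds for
large $q$. Suppose that $|V|\le2q\log q$, or that all colors are permitted
everywhere and $|V|\le(\sigma-\epsilon)q\log q$. Then
\[
Z\ge\min\Big\{1,\ \frac{\delta}{q^2\log q}\sum_{v\in V}\E(q-L_v)\Big\}.
\]
\end{proposition}

For an independent set $I$, let $\varphi(I)$ be the number of permitted proper
colorings of $V\setminus I$, divided by $N$. Then $R=\sum_I\varphi(I)$.

\begin{lemma}\label{lem:count}
Suppose that $a\ge0$ colors of $[q]$ are permitted at every vertex, and put
$\rho=R/(a+1)$. For every independent set $I$, color $c$ and vertex $v$,
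\[
\varphi(I)\ge\prod_{w\in I}\frac1{\ell_w},\qquad
\E\,2^{|C_c|}\le R,\qquad
\E\,\frac{2^{|C(v)|-1}}{L_v}\le\rho .
\]
\end{lemma}

\begin{proof}
Condition on $f$ outside $I$. The sets $\Lambda_w$, $w\in I$, are then
determined, and the colors $f(w)$ are independent and uniform on them. So
$N\,\E\prod_{w\in I}L_w^{-1}$ counts the colorings of $V\setminus I$ that extend
to $V$, and
\[
\E\prod_{w\in I}L_w^{-1}\le\varphi(I).
\]
Jensen's inequality gives the first claim. The same conditioning gives
$\Prob(I\subseteq C_c)\le\varphi(I)$, and summing over $I$ gives the second.
For $v\in I$ it also gives $\E[L_v^{-1};I\subseteq C(v)]\le\varphi(I)$. Now
$R^{-1}\sum_{I\ni v}\varphi(I)$ is the proportion of the $N^+$ colorings in
which $v$ has the new color. By symmetry among $a+1$ colors this is at most
$1/(a+1)$, and the third claim follows.
\end{proof}

We now construct the random independent set. Call $v$ \emph{tight} if
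$\ell_v\le\log^3q$ and \emph{loose} otherwise. Let $U$ be the set of tight
vertices, and put
\[
\theta_v(L)=\begin{cases}1/2&\text{if $v$ is tight,}\\
L/(L+1)&\text{if $v$ is loose.}\end{cases}
\]
Let $Q$ be $[q]$ or $[q-1]$; the second choice is needed only in Section
\ref{sec:refined}. Choose $c$ uniformly from $Q$, independently of $f$. Given
$f$ and $c$, form $S$ by keeping each $v\in C_c$ independently with probability
$\theta_v(L_v)$. Put
\[
y_v=\one\{c\in\Lambda_v\}\,\frac{\theta_v(L_v)}{L_v},\qquad
\beta_v=\Prob(c\notin\Lambda_v).
\]
The variable $y_v$ is determined by $c$ and $f|_{V\setminus\{v\}}$, and
\begin{equation}\label{eq:key}
\Prob\big(v\in S\ \big|\ c,\ f|_{V\setminus\{v\}},\ S\setminus\{v\}\big)=y_v .
\end{equation}
This is clear if $c\notin\Lambda_v$. If $c\in\Lambda_v$, no vertex of
$C_c\setminus\{v\}$ is adjacent to $v$. The probabilities of keeping these
vertices then do not depend on $f(v)$, so $S\setminus\{v\}$ gives no further
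information about $v$.

For $W\subseteq V$ define
\[
D(W)=\Ent(S\cap W)-\sum_{v\in W}\E\,h(y_v).
\]
This is a variant of Han's dual total correlation \cite{han}. By
\eqref{eq:key} and the concavity of $h$, adding $v$ to $W$ increases
$\Ent(S\cap W)$ by at least $\E h(y_v)$. So $D$ is increasing and nonnegative.

Jensen's inequality gives $\log\sum_I\varphi(I)\ge\Ent(S)+\E\log\varphi(S)$.
Since $\Prob(v\in S)=\E y_v$, Lemma \ref{lem:count} yields
\begin{equation}\label{eq:basic}
\log R\ \ge\ D(V)+\sum_{v\in V}\psi_v,\qquad
\psi_v=\E\big[h(y_v)-y_v\log\ell_v\big].
\end{equation}
Averaging over $c$ first, we can write
\begin{equation}\label{eq:psi}
\psi_v=\frac{\E\big[|\Lambda_v\cap Q|\,g_v(L_v)\big]}{|Q|},\qquad
g_v(L)=h\Big(\frac{\theta_v(L)}L\Big)-\frac{\theta_v(L)}L\log\ell_v .
\end{equation}

\begin{lemma}\label{lem:local}
We have $\E[L_vg_v(L_v)]\ge\log2$ for tight $v$, and
$\E[L_vg_v(L_v)]\ge\gamma(\ell_v)$ for loose $v$. If $q\ge4$, $v$ is loose, and
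$L_v\le p$ always, where $p\in\{q-1,q\}$, then
\begin{equation}\label{eq:loose}
\frac1{\ell_v}-\frac1p\le\frac{2\,\E(p-L_v)}{q\log^2q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F(L)=Lg_v(L)$ and recall that $\E\log(L_v/\ell_v)=0$. For tight $v$,
\[
F(L)=\tfrac12\log(2L/\ell_v)+\tfrac12\gamma(2L-1)
\ge\log2+\tfrac12\log(L/\ell_v).
\]
For loose $v$,
\[
F(L)=\gamma(L)+\frac L{L+1}\log\frac L{\ell_v},\qquad
LF'(L)=\gamma(L)+\frac{L}{(L+1)^2}\log\frac L{\ell_v}.
\]
Thus $LF'(L)-\gamma(\ell_v)$ has the sign of $L-\ell_v$, and so
$F(L)\ge\gamma(\ell_v)(1+\log(L/\ell_v))$. Taking expectations proves the first
two claims. Finally, the convexity of $-\log$ on $[1,p]$ gives
\begin{equation}\label{eq:convex}
1-\frac{\ell_v}p\le\log\frac p{\ell_v}=\E\log\frac p{L_v}
\le\frac{\log p}{p-1}\,\E(p-L_v).
\end{equation}
Dividing by $\ell_v>\log^3q$ gives \eqref{eq:loose}.
\end{proof}

When $Q=[q]$ we have $\beta_v=\E(q-L_v)/q$ and $\psi_v=\E[L_vg_v(L_v)]/q$.
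Since $\log(1+1/q)=\gamma(q)/q$, combining \eqref{eq:gamma}, \eqref{eq:basic}
and Lemma \ref{lem:local} gives
\begin{equation}\label{eq:balance}
Z\ \ge\ D(V)-\frac{(1-\log2)|U|}q-\frac1{q\log^2q}\sum_{v\in V}\beta_v
\qquad(Q=[q]).
\end{equation}
The next lemma pays for the tight vertices. It reveals them in a random order,
as in Radhakrishnan's proof of Bregman's theorem \cite{radha}.

\begin{lemma}\label{lem:tight}
Fix $b>0$. If $\rho\le q^b$, then as $q\to\infty$,
\[
D(U)\ge\frac1q\sum_{v\in U}\Big(\frac{\log 2}{b}\,\Prob(f(v)\in Q)-o(1)\Big).
\]
\end{lemma}

\begin{proof}
Fix an order on $U$. Let $J$ be the first element of $S\cap U$, or a dummy
symbol if there is none. Let $\mathcal E_v$ be the event that $S$ contains no
vertex of $U$ before $v$. Expand $\Ent(S\cap U)$ by the chain rule. The terms on
the events $\mathcal E_v$ add up to $\Ent(J)$. By \eqref{eq:key}, the other
terms at $v$ add up to at least $\E[h(y_v);\mathcal E_v^c]$. Hence
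\[
D(U)\ge\Ent(J)-\sum_{v\in U}\E[h(y_v);\mathcal E_v].
\]
Since $\Prob(J=v)\le1/(2|Q|)$, we have
$\Ent(J)\ge\sum_v\Prob(J=v)\log(2|Q|)$. Also $h(y_v)\le y_v(1+\log(2L_v))$.
Another use of \eqref{eq:key} gives
\[
D(U)\ge\sum_{v\in U}\E\Big[\log\frac{|Q|}{L_v}-1;\ J=v\Big].
\]
Now average over all orders of $U$. Given $f$ and $c=f(v)$, the chance that $J=v$
is $(1-2^{-j_v})/j_v$, where $j_v=|C(v)\cap U|$. Therefore
\begin{equation}\label{eq:first}
D(U)\ge\frac1{|Q|}\sum_{v\in U}
\E\Big[\frac{1-2^{-j_v}}{j_v}\Big(\log\frac{|Q|}{L_v}-1\Big);\ f(v)\in Q\Big].
\end{equation}

For tight $v$ we have $\E\log L_v\le3\log\log q$. By Markov's inequality and
Lemma \ref{lem:count}, with probability $1-o(1)$,
\[
L_v\le e^{\sqrt{\log q}}\qquad\text{and}\qquad
2^{|C(v)|-1}\le\rho\,L_v\,e^{\sqrt{\log q}}.
\]
On this event $j_v\le(b+o(1))\log_2q$. The function
$(1-2^{-j})/j=\int_{1/2}^1u^{j-1}\,du$ decreases in $j$, so the integrand in
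\eqref{eq:first} is at least $(\log2)/b-o(1)$ on this event. Elsewhere it is at
least $-1$.
\end{proof}

The loose vertices need a bound that remains useful when the graph has very few
edges. Let $S_t$ be obtained by keeping each element of $S$ independently with
probability $t$. We differentiate the entropy along this thinning, a device used
for integer-valued variables by Johnson \cite{johnson}.

\begin{lemma}\label{lem:thin}
For every $W\subseteq V$,
\begin{equation}\label{eq:thin}
D(W)\ge\sum_{v\in W}\int_0^1\Prob(S_t\cap W=\{v\})\,
\Prob(S_t\cap W=\emptyset,\ c\notin\Lambda_v)\,\frac{dt}t .
\end{equation}
Suppose that $q$ is large, that $R\le q^4$, and that every $v$ satisfies
$\Prob(f(v)\in Q)\ge1/6$ and $\beta_v\in\{0\}\cup[1/(6q),1]$. Then
\begin{equation}\label{eq:gain}
D(V)\ge\frac1{1200\,q\log q}\sum_{v\in V}\beta_v .
\end{equation}
\end{lemma}

\begin{proof}
Put $p_t(I)=\Prob(S_t\cap W=I)$ and
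\[
D_t=\Ent(S_t\cap W)-\sum_{v\in W}\E h(ty_v).
\]
This is continuous on $[0,1]$, with $D_0=0$ and $D_1=D(W)$. Write $I+v$ for
$I\cup\{v\}$. Differentiating
\[
p_t(I)=\sum_{T\supseteq I}\Prob(S\cap W=T)\,t^{|I|}(1-t)^{|T|-|I|}
\]
gives $tp_t'(I)=|I|p_t(I)-\sum_{v\in W\setminus I}p_t(I+v)$. Hence, for $0<t<1$,
the quantity $tD_t'$ is the sum over $v\in W$ and $I\subseteq W\setminus\{v\}$ of
\[
\E\Big[ty_v\log\frac{ty_v}{1-ty_v};\ (S_t\cap W)\setminus\{v\}=I\Big]
-p_t(I+v)\log\frac{p_t(I+v)}{p_t(I)} .
\]
Terms with $p_t(I+v)=0$ vanish. In the others, the expectation may be restricted
to the event $\mathcal B=\{(S_t\cap W)\setminus\{v\}=I,\ c\in\Lambda_v\}$.
Property \eqref{eq:key} holds for $S_t$ with $ty_v$ in place of $y_v$, so
\[
\E[ty_v;\mathcal B]=p_t(I+v),\qquad
\E[1-ty_v;\mathcal B]=\Prob(S_t\cap W=I,\ c\in\Lambda_v).
\]
By the log-sum inequality, the term indexed by $(v,I)$ is at least
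\[
p_t(I+v)\log\frac{p_t(I)}{\Prob(S_t\cap W=I,\ c\in\Lambda_v)} .
\]
Since $-\log(1-x)\ge x$ and $p_t(I)\le1$, this is at least
\[
p_t(I+v)\,\Prob(S_t\cap W=I,\ c\notin\Lambda_v).
\]
Keep only the terms with $I=\emptyset$ and integrate to get \eqref{eq:thin}.

For \eqref{eq:gain}, put $j=\lceil7\log_2q\rceil$. Lemma \ref{lem:count} gives
$\Prob(|S|>j)\le R2^{-j}\le q^{-3}$. Also $\Prob(v\in S)\ge1/(12q)$, because
$\theta_v\ge1/2$. Therefore
\[
\Prob(S_t=\{v\})\ge\frac{t(1-t)^j}{24q},\qquad
\Prob(S_t=\emptyset,\ c\notin\Lambda_v)\ge\frac{(1-t)^j\beta_v}2 .
\]
So $D(V)\ge\sum_v\beta_v/(48q(2j+1))$, and $2j+1\le25\log q$ for large $q$.
\end{proof}

When $Q=[q]$, the hypotheses on $v$ in Lemma \ref{lem:thin} hold automatically.
Indeed, $\beta_v=0$ if $v$ is isolated and has all colors permitted, and
otherwise $L_v\le q-1$ always.

\begin{proof}[Proof of Proposition \ref{prop:main}]
We may assume $Z\le1$, so that $R\le e^{1+|V|/q}\le q^4$. Choose $b$ with
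$\max(2,\sigma-1-\epsilon)<b<\sigma-1$. Take $a=0$ in Lemma \ref{lem:count}
under the first hypothesis, and $a=q$ under the second. In both cases
$\rho\le q^b$ for large $q$.

Since $(\log2)/(\sigma-1)=1-\log2$, there is an $\eta\in(0,1)$ with
$(1-\eta)(\log2)/b>1-\log2$. Take $Q=[q]$. Lemma \ref{lem:tight} gives
\[
(1-\eta)D(V)\ge(1-\eta)D(U)\ge(1-\log2)|U|/q
\]
for large $q$. By \eqref{eq:balance} and \eqref{eq:gain},
\[
Z\ge\Big(\frac\eta{1200}-\frac1{\log q}\Big)\frac1{q\log q}\sum_{v\in V}\beta_v .
\]
So $\delta=\eta/2400$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Part (a) is trivial if $P_G(q)=0$. Otherwise it is the inequality $Z\ge0$ from
Proposition \ref{prop:main}.

For (b), put $j=\lfloor q/\log q\rfloor$, $r=q-j$ and
$s=\lceil(\sigma+\epsilon/2)\log q\rceil$. Let $G$ be the complete $r$-partite
graph with parts of size $s$. By \eqref{eq:falling}, $P_G(r+i)/(r+i)!$ is the
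coefficient $w_i$ of $z^i$ in
\[
w(z)=e^zT(z)^r,\qquad T(z)=\sum_{i\ge0}\stir{s}{i+1}z^i,
\]
where the coefficients of $T$ are Stirling numbers of the second kind. A
partition of $[s]$ into $i+2$ blocks has at least $i+1$ pairs of blocks to
merge, and any partition of $[s]$ has at most $2^s$ ways to split a block. So
$T'\le2^sT$ coefficientwise, and hence $w'\le(1+r2^s)w$ coefficientwise. Thus
\[
R_q(G)=(q+1)\frac{w_{j+1}}{w_j}\le\frac{(q+1)(1+r2^s)}{j+1}\le(q+1)2^s\log q .
\]
On the other hand $rs\log(1+1/q)=s-o(\log q)$. Consequently
\[
\log R_q(G)-rs\log(1+1/q)\le(1+o(1))\log q-s/\sigma<0,
\]
and \eqref{eq:mono} fails. We have $rs\le n$, and adding isolated vertices
changes neither side of \eqref{eq:mono}. This proves (b). The formula for
$q_0(n)$ follows by inverting $n=(\sigma\pm\epsilon)q\log q$.
\end{proof}

\section{Proof of Theorem \ref{thm:clique}}\label{sec:clique}
We now average over the number of boxes. The first lemma shows that, for every
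graph, Stam's algorithm almost never leaves the range of Section \ref{sec:mono}.
The second shows that even a small gain in this range outweighs the exceptional
values.

The function $\tau(m)=(1+1/m)^n/(m+1)$ decreases in $m$. Let $m_1$ and $m_2$ be
the least positive integers with $\tau(m_1)\le4$ and $\tau(m_2)\le2$. Both are
asymptotic to $n/\log n$. Since $\log\tau(m)-\log\tau(m+1)\le n/m^2+1/m$, the
difference $m_2-m_1$ is at least a positive constant times $n/\log^2n$. For
large $n$,
\begin{equation}\label{eq:range}
(1+1/q)^n\le4(q+1)\quad\text{and}\quad n\le2q\log q
\qquad\text{for all }q\ge m_1 .
\end{equation}

\begin{lemma}\label{lem:tail}
For large $n$, every graph $G$ on $n$ vertices satisfies
$\sum_{m<m_1}\mu_G(m)\le2^{-(m_2-m_1)}$.
\end{lemma}

\begin{proof}
Let $m<m_2$ and $P_G(m)>0$. If $m\ge n/(2\log n)$, then $n\le3m\log m$, and
Theorem \ref{thm:mono} gives $R_m(G)\ge(m+1)\tau(m)\ge2(m+1)$. If
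$m<n/(2\log n)$, Lemma \ref{lem:count} and Jensen's inequality give
\[
R_m(G)\ge2^{n/m}\ge n^{2\log2}\ge2(m+1).
\]
By \eqref{eq:stam}, $\mu_G(m)\le2^{-(m_2-m)}$ for every $m<m_2$. Now sum over
$m<m_1$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $n$ be large, and let $G$ and $G_0$ be graphs on $n$ vertices with
$\chi(G_0)\le\chi(G)$. Suppose that
\begin{equation}\label{eq:ratio}
R_q(G)\ge(1+q^{-3})R_q(G_0)\qquad\text{for all }q\ge\max(m_1,\chi(G)).
\end{equation}
Then $A(G)>A(G_0)$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be independent, with laws $\mu=\mu_G$ and $\nu=\mu_{G_0}$. By
\eqref{eq:stam},
\[
A(G)-A(G_0)=\E(X-Y)=\sum_{m<m'}(m'-m)\big[\mu(m')\nu(m)-\mu(m)\nu(m')\big].
\]
For $m\ge m_1$ the bracket is at least $\mu(m')\nu(m)/(m^3+1)$. This follows
from \eqref{eq:ratio} if $\mu(m)>0$, and is trivial otherwise. The terms with
$m<m_1$ total at least $-\Prob(X<m_1)\E Y$. By Lemma \ref{lem:tail},
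\begin{equation}\label{eq:difference}
A(G)-A(G_0)\ge\frac{\Prob(m_1\le Y<X,\ Y\le2n)}{8n^3+1}
-\frac{n+1}{2^{m_2-m_1}} .
\end{equation}
The sign of the bracket also shows that
$\Prob(m_1\le Y<X)\ge\Prob(m_1\le X<Y)$. We have $\Prob(X=Y)\le1/e$ by
\eqref{eq:stam}, and $\Prob(\min(X,Y)<m_1)=o(1)$. Also $\Prob(Y>2n)=o(1)$,
because $Y$ is at most $n$ plus a Poisson variable of mean one. So the
probability in \eqref{eq:difference} is at least $(1-1/e)/2-o(1)$, and the right
side is positive for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Let $K$ be a $k$-clique of $G$, put $G_0=K_k\cup E_{n-k}$, and suppose that $G$
has an edge not inside $K$. Let $q\ge\max(m_1,\chi(G))$. Give $K$ the colors
$1,\dots,k$. This leaves a list problem on $G-K$, in which each vertex may use
the colors absent from its neighbors in $K$. Both $P_G(q)$ and $P_{G_0}(q)$
contain the factor $q(q-1)\cdots(q-k+1)$ for coloring $K$, so
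\[
R_q(G)/R_q(G_0)=e^Z .
\]
Some vertex $v$ outside $K$ has a neighbor in $G$, so $L_v\le q-1$. By
\eqref{eq:range} and Proposition \ref{prop:main},
$Z\ge\delta/(q^2\log q)\ge q^{-3}$. Lemma \ref{lem:average} gives
$A(G)>A(G_0)$. The first assertion of the theorem is the case $k=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:refined}}\label{sec:refined}
Both parts are proved by verifying \eqref{eq:ratio}. If it fails, Proposition
\ref{prop:main} forces almost all colors to be available at almost all vertices.
This information allows a more accurate second use of \eqref{eq:basic}.
Throughout, $n$ is large and $q\ge\max(m_1,\chi(G))$.

\begin{proof}[Proof of part (a)]
Let $z$ be a vertex of degree $\Delta$, and let $G_0$ be the spanning subgraph
formed by the edges at $z$. Assume $G\ne G_0$, so that $G-z$ has an edge. Give
$z$ the color $q$. This leaves a list problem on $G-z$ with permitted sets
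$[q_v]$, where $q_v=q-1$ for neighbors of $z$ and $q_v=q$ otherwise. With
$R_0=\prod_v(1+1/q_v)$ we have $R_q(G)/R_q(G_0)=R/R_0$.

Suppose that $R<(1+q^{-3})R_0$. By \eqref{eq:range},
\[
Z\le q^{-3}+n\log\frac{q^2}{q^2-1}=O\Big(\frac{\log q}q\Big),\qquad R=O(q).
\]
Proposition \ref{prop:main} gives $\sum_v\E(q-L_v)=O(q\log^2q)$. Call $w$
\emph{crowded} in $f$ if $L_w<q'$, where $q'=q(1-\log^{-2}q)$. By Markov's
inequality, the expected number of crowded vertices is $O(\log^4q)$.

We first show that every vertex $v$ of $G-z$ satisfies
\begin{equation}\label{eq:escape}
\pi_v:=\Prob(f(v)\ne q)\ge1/6 .
\end{equation}
Consider pairs $(f,c)$ such that $f(v)=q$, $c\in[q-1]$, and $C_c$ contains no
crowded vertex. There are at least $(1-\pi_v-o(1))qN$ of them. Given such a
pair, put $I=C_c$ and recolor each $w\in I$ from $\Lambda_w\setminus\{c\}$. This
can be done in at least $(q'-1)^{|I|}$ ways. The color $c$ is now unused, and we
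give it to $v$. The result is a proper coloring $f'$ with $f'(v)\ne q$, and
$(f',I)$ determines $(f,c)$. Hence the number of pairs is at most
\[
\pi_vN\sum_{I\subseteq V}(q'-1)^{-|I|}
\le\pi_vN\Big(1+\frac1{q'-1}\Big)^n\le(4+o(1))\,\pi_v\,qN,
\]
by \eqref{eq:range}. So $\pi_v\ge1/5-o(1)$, which proves \eqref{eq:escape}.

Now use \eqref{eq:basic} with $Q=[q-1]$. If $v$ is isolated in $G-z$, then
$\beta_v=0$ and $L_v=q_v$. Otherwise, applying \eqref{eq:escape} to a neighbor
of $v$ gives $(q-1)\beta_v\ge1/6$, and $\E(q_v-L_v)\le(q-1)\beta_v+1$. In both
cases
\begin{equation}\label{eq:seven}
\E(q_v-L_v)\le7q\beta_v .
\end{equation}
These facts also verify the hypotheses for \eqref{eq:gain}.

We have $g_v(L)\le\max_y(h(y)-y\log\ell_v)=\log(1+1/\ell_v)$. So
\eqref{eq:psi} gives
\[
(q-1)\psi_v\ge\E[L_vg_v(L_v)]-\one\{q_v=q\}\log(1+1/\ell_v).
\]
Compare this with the identity
\[
(q-1)\log(1+1/q_v)=\gamma(q_v)-\one\{q_v=q\}\log(1+1/q_v).
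\]
For tight $v$, Lemma \ref{lem:local} gives $\psi_v\ge0$, so
$\log(1+1/q_v)-\psi_v\le2/q$. For loose $v$, the same lemma with
\eqref{eq:gamma} and \eqref{eq:seven} gives
\[
\log(1+1/q_v)-\psi_v\le\frac3{2(q-1)}\Big(\frac1{\ell_v}-\frac1{q_v}\Big)
=O\Big(\frac{\beta_v}{q\log^2q}\Big).
\]
By \eqref{eq:gain}, these last terms total $o(1)D(V)$. Next, $q-1$ colors are
permitted everywhere, so we may take $\rho=R/q=O(1)$. Lemma \ref{lem:tight}
then applies with every fixed $b>0$, and with \eqref{eq:escape} it gives
$|U|/q\le o(1)D(V)$. Therefore
\[
\log(R/R_0)\ge(1-o(1))D(V)\ge\frac{1-o(1)}{7200\,q^2\log q},
\]
where the last step uses \eqref{eq:gain} and an edge of $G-z$. This contradicts
$R<(1+q^{-3})R_0$. So \eqref{eq:ratio} holds, and Lemma \ref{lem:average} gives
$A(G)>A(G_0)$.
\end{proof}

\begin{proof}[Proof of part (b)]
Put $k=\chi(G)$ and $G_0=K_k\cup E_{n-k}$. If $\omega=k$, apply Theorem
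\ref{thm:clique}. So assume $\omega<k\le n/\log^3n$. Then $k\ge3$ and
$k=O(q/\log^2q)$.

Take a minimal induced subgraph of chromatic number $k$. It has $k+j$ vertices
for some $j\ge1$, and its minimum degree is at least $k-1$. We choose a clique
$K$ and a disjoint set $W$ inside it.
\begin{itemize}
\item Suppose $j\le k/2$. The complement of the subgraph has no matching of size
$j+1$, since that would give a coloring with $k-1$ colors. Deleting the ends of
a maximal matching of the complement leaves a clique. So we may take $|K|=k-j$,
and let $W$ be the other $2j$ vertices.
\item Suppose $j>k/2$. Take $K=\emptyset$ and let $W$ be any $\lceil3k/2\rceil$
vertices of the subgraph.
\end{itemize}
For each $v\in W$ fix a set $\Gamma_v$ of $k-1$ neighbors of $v$, and put
\[
d_v=|\Gamma_v\setminus W|+\tfrac12|\Gamma_v\cap W|,\qquad
e_1=\sum_{v\in W}d_v,\qquad e_0=\binom k2-\binom{|K|}2 .
\]
In the first case $e_1\ge j(2k-2j-1)$ and $e_0=j(2k-j-1)/2$. In the second,
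$e_1\ge|W|(k-1)/2\ge3e_0/2$. In both cases,
\begin{equation}\label{eq:edges}
e_1\ge\tfrac65e_0,\qquad e_0\le k|W|,\qquad|W|\le2k,\qquad
\tfrac{k-1}2\le d_v\le k .
\end{equation}

Color $K$ with distinct fixed colors, consider the list problem on $G-K$, and
take $Q=[q]$. Then
\[
\log\frac{R_q(G)}{R_q(G_0)}
=Z-\sum_{i=|K|}^{k-1}\log\frac{1+1/(q-i)}{1+1/q}
=Z-(1+o(1))\frac{e_0}{q^2}.
\]
So \eqref{eq:ratio} follows if $Z>1.1\,e_0/q^2$. Suppose instead that
$Z\le1.1\,e_0/q^2$. Proposition \ref{prop:main} and \eqref{eq:edges} give
\begin{equation}\label{eq:few}
\sum_{v\in V}\beta_v=O\Big(\frac{e_0\log q}q\Big)=o(|W|).
\end{equation}
Also $R=O(q)$, and $q-k$ colors are permitted everywhere, so we may take
$\rho=O(1)$. As in part (a), Lemmas \ref{lem:tight} and \ref{lem:thin} show that
both subtracted terms in \eqref{eq:balance} are $o(1)D(V)$. Thus
\begin{equation}\label{eq:ZD}
Z\ge(1-o(1))D(W).
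\end{equation}

It remains to estimate the two factors in \eqref{eq:thin}. Extend $f$ to $K$ by
the fixed colors. For $u\notin K$ we have $\Prob(L_u<q/2)\le2\beta_u$. Given the
colors of all other vertices, if $L_u\ge q/2$, the chance that $u$ shares its
color with another vertex of a given set of size at most $3k$ is at most
$6k/q=o(1)$. It follows that, for $v\in W$,
\begin{equation}\label{eq:factor1}
\Prob(S_t\cap W=\{v\})\ge(1-o(1))(1-2\beta_v)\,\frac tq .
\end{equation}
Here we used that $\theta_v(L)=1-o(1)$ for loose $v$ and $L\ge q/2$. For tight
$v$ the bound is trivial, since \eqref{eq:convex} gives $\beta_v\ge1/2$.

Fix $v\in W$. Call a vertex of $W\cup\Gamma_v$ \emph{shared} if another vertex
of that set has its color. The vertices of $K$ have distinct colors, so at most
half of the shared vertices lie in $K$. By the preceding paragraph and
\eqref{eq:few}, the expected number of shared vertices is $o(k)$. If
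$u\in\Gamma_v$ is not shared and $c=f(u)$, then $c\notin\Lambda_v$ and
$S\cap W\subseteq\{u\}$. In that case $S_t\cap W$ is empty with probability one
if $u\notin W$, and with probability at least $1-t$ if $u\in W$. These events
are disjoint for different $u$, so
\begin{equation}\label{eq:factor2}
\int_0^1\Prob(S_t\cap W=\emptyset,\ c\notin\Lambda_v)\,dt\ge\frac{d_v-o(k)}q .
\end{equation}
Insert \eqref{eq:factor1} and \eqref{eq:factor2} in \eqref{eq:thin}, and use
\eqref{eq:edges} and \eqref{eq:few}. This gives $D(W)\ge(1-o(1))e_1/q^2$. By
\eqref{eq:ZD}, $Z\ge(6/5-o(1))e_0/q^2$, a contradiction. So \eqref{eq:ratio}
holds, and Lemma \ref{lem:average} gives $A(G)>A(G_0)$.
\end{proof}

\end{document}
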